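# A short proof of Shelah's theorem on the character spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah used two measurable cardinals to construct a ccc extension in which $\mathfrak b=\mathfrak d=\mathfrak u<\mathfrak a$ and the set of characters of ultrafilters on $\omega$ is not convex. We give a short, self-contained proof of the full theorem. Every forcing notion in the proof is a sublattice of a Cohen algebra. This makes the ccc automatic, and it replaces the limit construction of the earlier proofs by closure under meets and joins.

## 1. Introduction

A *base* of a nonprincipal ultrafilter $W$ on $\omega$ is a family $\mathcal B\subseteq W$ such that every member of $W$ almost contains a member of $\mathcal B$. The *character* of $W$ is the least size of a base. Let $\mathrm{Sp}_\chi$ be the set of all such characters, so that $\mathfrak u=\min\mathrm{Sp}_\chi$. As usual, $\mathfrak b$, $\mathfrak d$ and $\mathfrak a$ are the bounding, dominating and almost disjointness numbers, and $\mathfrak c=2^{\aleph_0}$.

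**Theorem** (Shelah [9, Theorem 1.1]). *Let $\kappa_1<\mu<\kappa_2<\lambda$, where $\kappa_1,\kappa_2$ are measurable, $\mu,\lambda$ are regular, and $\lambda^{\kappa_2}=\lambda$. There is a ccc forcing of cardinality $\lambda$ which forces*
$$\mathfrak b=\mathfrak d=\mathfrak u=\mu,\qquad \mathfrak a=\mathfrak c=\lambda,\qquad \mu,\lambda\in\mathrm{Sp}_\chi,\qquad \kappa_2\notin\mathrm{Sp}_\chi .$$

The further hypothesis $\lambda^\mu=\lambda$ listed in [9] follows from these.

### Previous proofs

The proof in [9] imports the construction for $\mathfrak u<\mathfrak a$ from [8, §4]. One starts with a finite support iteration of length $\mu$ of Laver forcings with ultrafilters, and takes ultrapowers $\lambda$ times. The difficulty lies at limit stages. There the union of the previous forcings must be enlarged so that the original Laver reals again do their job, while the complete embeddings and the ccc are retained. Shelah uses "canonical limits" of iterations equipped with witnesses to a strong chain condition.

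The simplest treatment I know is Brendle's [3]; see also [4, §1]. It uses correct diagrams of complete Boolean algebras, a generalized notion of finite support that survives ultrapowers, a special case of the amalgamated limit, and a separate lemma for the ccc.

Shelah later obtained spectra with many gaps [10]. Guzmán and Kalajdzievski [6] obtained $\aleph_1=\mathfrak u<\mathfrak a$ by proper forcing, without large cardinals. These results concern different models and do not give the theorem above.

### What is new

The theorem is Shelah's, as is the strategy of combining Laver reals with repeated ultrapowers. What is new is the construction of the forcing. We force with subsets of a Cohen algebra that are closed under finite meets and arbitrary joins. Every complete embedding needed at limit stages is witnessed by a coordinate projection of that algebra. This changes each technical step.

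| Step | Earlier treatments | Here |
|---|---|---|
| The ccc | An extra invariant or a preservation lemma | Inherited from the Cohen algebra |
| Embedding Laver forcings | A rank analysis, as in [10, §1] | Project the coefficients (Lemma 1) |
| Limit stages | Canonical or amalgamated limits | Close under meets and joins (Lemma 4) |
| Ultrapowers | Recover an iteration with finite supports | Apply $j$ to each term (Lemma 5) |

No theory of iterated forcing is used. Besides basic facts about forcing and ultrapowers, we quote only the following.

* In ZFC, $\mathfrak b\le\mathfrak d,\mathfrak u,\mathfrak a\le\mathfrak c$ (see [1]), and $\mathfrak c\in\mathrm{Sp}_\chi$ (Pospíšil [7]).
* Silver's lifting lemma (see [5]). Let $j:V\to M$ be elementary, let $G$ be $P$-generic over $V$, and let $H\supseteq j[G]$ be $j(P)$-generic over $M$. Then $\tau^G\mapsto j(\tau)^H$ is an elementary embedding $V[G]\to M[H]$ extending $j$.

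Here $j[X]$ denotes the pointwise image of $X$. A lifted embedding fixes every subset of $\omega$. The four cardinals of the theorem are fixed from now on.

## 2. Forcing with frames

Let $T=\omega^{<\omega}$. For a set $L$, let $\mathbb C_L$ be the Boolean completion of the poset of finite partial functions from $L$ to $T$. This Cohen algebra is ccc, so every join in it equals a countable subjoin. We say that $a$ *meets* $b$ if $a\wedge b\ne0$.

Write $e_{x,t}$ for the element $\{(x,t)\}$. For each $x\in L$, the elements $e_{x,t}$ ($t\in T$) form a partition of unity. Each of them meets every nonzero element of $\mathbb C_{L\setminus\{x\}}$.

For $K\subseteq L$, regard $\mathbb C_K$ as a complete subalgebra of $\mathbb C_L$. Let $\pi_K(b)$ be the least element of $\mathbb C_K$ above $b$. The map $\pi_K$ preserves joins, and
$$\pi_K(a\wedge b)=a\wedge\pi_K(b)\quad(a\in\mathbb C_K),\qquad\qquad \pi_K\circ\pi_{K'}=\pi_K\quad(K\subseteq K').$$

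A **frame** in $\mathbb C_L$ is a subset $P$ that contains $0,1$ and is closed under finite meets and arbitrary joins. Forcing with $P$ means forcing with $P\setminus\{0\}$ in the inherited order. By convention, $0$ forces everything.

Two conditions of a frame are compatible exactly when they meet. Hence **every frame is ccc**. A frame need not be a complete suborder of $\mathbb C_L$, since a dense subset of $P$ can have join less than $1$.

Let $G$ be $P$-generic. Then $p\wedge q\in G$ if and only if $p,q\in G$. Any ground model set $A\subseteq P$ is predense below its join, so
$$\bigvee A\in G\iff A\cap G\neq\emptyset. \tag{1}$$
Let $\|\varphi\|\in P$ be the join of the conditions forcing $\varphi$. By (1), for every name $\dot Y$ for a subset of $\omega$,
$$\dot Y^G=\{n:\|n\in\dot Y\|\in G\}. \tag{2}$$
Thus every real is determined by $G$ and a ground model $\omega$-sequence of elements of $P$.

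A **pair** $(P,\dot U)$ consists of a frame $P$ and a $P$-name $\dot U$ for a nonprincipal ultrafilter on $\omega$. Let $K\subseteq L$. A pair $(P',\dot U')$ in $\mathbb C_L$ **extends** a pair $(P,\dot U)$ in $\mathbb C_K$ if
$$P\subseteq P',\qquad \pi_K[P']\subseteq P,\qquad \Vdash_{P'}\dot U\subseteq\dot U'.$$
The first two clauses make $P$ a complete suborder of $P'$: for $q\in P'$, every condition of $P$ below $\pi_K(q)$ meets $q$. So the third clause makes sense. Extension is reflexive and transitive.

## 3. The Laver step

From now on, all pairs lie in algebras $\mathbb C_L$ with $\mu\subseteq L$.

A **Laver family** for $(P,\dot U)$ is a family $(p_t)_{t\in T}$ of elements of $P$ such that
$$p_t\Vdash_P\ \{n:p_{t^\frown n}\in\dot G\}\in\dot U\qquad\text{for every }t\in T.$$
For $i<\mu$, put
$$\Lambda_i(P,\dot U)=\Big\{\bigvee_{t\in T}(p_t\wedge e_{i,t}) : (p_t)\text{ is a Laver family for }(P,\dot U)\Big\}.$$

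For example, if $P=\{0,1\}$, these elements correspond to the sets $O\subseteq T$ such that every $t\in O$ has $U$-many immediate successors in $O$. This is a well-known topology on $T$ (compare [2]), and forcing with its nonempty open sets is equivalent to Laver forcing with $U$.

**Lemma 1.** *The set $\Lambda_i(P,\dot U)$ is a frame containing $P$. If $(P',\dot U')$ extends the pair $(P,\dot U)$ in $\mathbb C_K$, then*
$$\pi_K[\Lambda_i(P',\dot U')]\subseteq\Lambda_i(P,\dot U).$$

*Proof.* Constant families are Laver families. Laver families are closed under termwise finite meets because $\dot U$ names a filter, and under termwise joins by (1). Since the $e_{i,t}$ form a partition of unity, the first assertion follows.

Write $\pi=\pi_K$, and let $(p_t)$ be a Laver family for $(P',\dot U')$. We have
$$\pi\Big(\bigvee_t (p_t\wedge e_{i,t})\Big)=\bigvee_t(\pi(p_t)\wedge e_{i,t}),$$
so it suffices to show that $(\pi(p_t))$ is a Laver family for $(P,\dot U)$.

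Suppose not. Then for some $t$, some nonzero $r\le\pi(p_t)$ in $P$ forces that the complement of $Y=\{n:\pi(p_{t^\frown n})\in\dot G\}$ belongs to $\dot U$. As $r\wedge p_t\neq0$, take a $P'$-generic $G'$ containing $r\wedge p_t$. In $V[G']$ we have $\omega\setminus Y\in U\subseteq U'$. But also $Y\supseteq\{n:p_{t^\frown n}\in G'\}\in U'$, a contradiction. ∎

Call a frame **crowded** if none of its nonzero elements lies below any $e_{i,t}$ with $i<\mu$. The elements $c_{i,s}=\bigvee_{t\supseteq s}e_{i,t}$ belong to $\Lambda_i(P,\dot U)$ for every pair $(P,\dot U)$. If $G$ is generic for a frame containing them, put
$$\ell_i=\bigcup\{s:c_{i,s}\in G\},\qquad R_i=\operatorname{ran}\ell_i .$$

**Lemma 2.** *Let $Q\supseteq\Lambda_i(P,\dot U)$ be a crowded frame, and let $G$ be $Q$-generic. Then $G\cap P$ is $P$-generic, and $\ell_i\in\omega^\omega$ dominates $\omega^\omega\cap V[G\cap P]$. The set $R_i$ is infinite and is almost contained in every member of $U=\dot U^{G\cap P}$.*

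*Proof.* The sequences $s$ with $c_{i,s}\in G$ are pairwise comparable. Any condition $q\in Q$ meets some $e_{i,s}$. By crowdedness $q\wedge c_{i,s}\not\le e_{i,s}$, so $q$ meets $e_{i,t}$ for some $t\supsetneq s$. Repeating this, $q$ meets $c_{i,t}$ for arbitrarily long $t$. By density, $\ell_i\in\omega^\omega$.

*Claim.* Let $(a_{m,n})_{m,n<\omega}\in V$ be an array in $P$ such that $\Vdash_P\{n:a_{m,n}\in\dot G\}\in\dot U$ for every $m$. Then $a_{m,\ell_i(m)}\in G$ for all but finitely many $m$.

Given a condition $q\in Q$, choose $s$ such that $q$ meets $e_{i,s}$. Define
$$p_t=\bigwedge_{|s|\le m<|t|}a_{m,t(m)}\quad\text{if }t\supseteq s,\qquad p_t=0\quad\text{otherwise}.$$
This is a Laver family, so $b=\bigvee_t(p_t\wedge e_{i,t})$ belongs to $Q$. Since $p_s=1$, we have $q\wedge b\neq0$. Moreover $b\le c_{i,s}$, and $b\wedge c_{i,t}\le p_t$ for all $t\supseteq s$. Hence $q\wedge b$ forces $a_{m,\ell_i(m)}\in\dot G$ for all $m\ge|s|$. This proves the claim.

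If $E\in V$ is dense in $P$, apply the claim with $a_{m,n}=\bigvee E$ for all $m,n$. It gives $\bigvee E\in G$, so $E\cap G\neq\emptyset$ by (1). Thus the filter $G\cap P$ is $P$-generic.

Finally, let $\dot f$ and $\dot Y$ be $P$-names for a member of $\omega^\omega$ and a member of $\dot U$, with values $f$ and $Y$. Apply the claim to $a_{m,n}=\|n\in\dot Y\text{ and }n>\dot f(m)\|$, computed in $P$. For almost all $m$ we get $\ell_i(m)\in Y$ and $\ell_i(m)>f(m)$. The remaining assertions follow. ∎

## 4. Systems

A **system** on $L$ is a sequence $S=\langle(P_i,\dot U_i):i<\mu\rangle$ of pairs in $\mathbb C_L$ such that
$$\Lambda_k(P_k,\dot U_k)\subseteq P_i\qquad\text{whenever }k<i<\mu.$$
There is no continuity requirement at limit $i$. We abbreviate $\Lambda_k(P_k,\dot U_k)$ to $\Lambda_k$. By Lemma 1, both the $P_i$ and the $\Lambda_i$ increase with $i$.

The union $P(S)=\bigcup_{i<\mu}P_i$ is a frame, because joins reduce to countable joins and $\mu$ is regular and uncountable. One system **extends** another if it does so term by term.

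We need an initial system, upper bounds for chains, and ultrapowers.

**Lemma 3.** *There is a system on $\mu$ in which every $P_i$ is crowded and forces $R_k\in\dot U_i$ for all $k<i$.*

*Proof.* We proceed by recursion, maintaining that $\Lambda_k$ is crowded and contained in $\mathbb C_{k+1}$. Let $P_i$ consist of all joins of elements of $\{1\}\cup\bigcup_{k<i}\Lambda_k$. This is a crowded frame contained in $\mathbb C_i$. By Lemma 2 and the induction hypothesis, $P_i$ forces that $\langle R_k:k<i\rangle$ is a $\subseteq^*$-decreasing sequence of infinite sets. Let $\dot U_i$ name a nonprincipal ultrafilter containing them.

Clearly $\Lambda_i\subseteq\mathbb C_{i+1}$. To see that it is crowded, let $b=\bigvee_t(p_t\wedge e_{i,t})\ne0$ come from a Laver family, and fix $t$ with $p_t\neq0$. Some $p_{t^\frown n}$ is also nonzero. So $b$ meets both $e_{i,t}$ and $e_{i,t^\frown n}$, and lies below no $e_{i,s}$. If $k\neq i$, then $p_t\wedge\neg e_{k,s}$ is a nonzero element of $\mathbb C_{\mu\setminus\{i\}}$, since $P_i$ is crowded. It therefore meets $e_{i,t}$, so $b\not\le e_{k,s}$. ∎

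The next lemma replaces the canonical and amalgamated limits.

**Lemma 4.** *Let $\delta$ be a limit ordinal. Let $S^\xi$ be systems on sets $L^\xi$ for $\xi<\delta$, each extending the earlier ones. Then some system on $L=\bigcup_{\xi<\delta}L^\xi$ extends them all.*

*Proof.* Write $S^\xi=\langle(P^\xi_i,\dot U^\xi_i):i<\mu\rangle$ and $\pi^\xi=\pi_{L^\xi}$. By recursion on $i$, we define a pair $(P_i,\dot U_i)$ extending every $(P_i^\xi,\dot U_i^\xi)$. Let $P_i$ consist of all joins of elements
$$a\wedge b,\qquad\text{where}\quad a\in\bigcup_{\xi<\delta}P^\xi_i,\quad b\in\{1\}\cup\bigcup_{k<i}\Lambda_k(P_k,\dot U_k).$$
Both unions are increasing, so these elements are closed under finite meets. Hence $P_i$ is a frame. It contains every $P^\xi_i$, and it contains $\Lambda_k(P_k,\dot U_k)$ for $k<i$.

Given $\xi$ and such $a,b$, choose $\eta\ge\xi$ with $a\in P_i^\eta$. If $b\ne1$, then Lemma 1 and the induction hypothesis give, for some $k<i$,
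$$\pi^\eta(b)\in\Lambda_k(P^\eta_k,\dot U^\eta_k)\subseteq P^\eta_i.$$
So in all cases $\pi^\eta(b)\in P_i^\eta$, and
$$\pi^\xi(a\wedge b)=\pi^\xi\big(a\wedge\pi^\eta(b)\big)\in\pi^\xi[P_i^\eta]\subseteq P^\xi_i .$$
Since $\pi^\xi$ preserves joins, $\pi^\xi[P_i]\subseteq P_i^\xi$.

In particular, every $P_i^\xi$ is a complete suborder of $P_i$. So $P_i$ forces that the $\dot U_i^\xi$ form an increasing chain of families of infinite sets, each closed under finite intersections. Let $\dot U_i$ name a nonprincipal ultrafilter containing their union. ∎

One ultrapower will serve for both measurable cardinals. For $n=1,2$, let $D_n$ be a nonprincipal $\kappa_n$-complete ultrafilter on $\kappa_n$. Define a countably complete ultrafilter $D$ on $\kappa_1\times\kappa_2$ by
$$X\in D\iff\{\alpha:\{\beta:(\alpha,\beta)\in X\}\in D_2\}\in D_1 .$$
Let $j:V\to M$ be its ultrapower embedding, with $M$ transitive. Then $M^\omega\subseteq M$ and $|j(X)|\le|X|^{\kappa_2}$ for every set $X$. Moreover:

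* **(J1)** $j[\mu]$ is cofinal in $j(\mu)$. Indeed, let $f:\kappa_1\times\kappa_2\to\mu$. Each $f(\alpha,\cdot)$ is constant $D_2$-almost everywhere, and these $\kappa_1$ constants are bounded in $\mu$.
* **(J2)** $j[X]\ne j(X)$ whenever $|X|\ge\kappa_1$. A witness is represented by $(\alpha,\beta)\mapsto h(\alpha)$, where $h:\kappa_1\to X$ is injective.
* **(J3)** $j[\kappa_2]$ is bounded in $j(\kappa_2)$. A bound is represented by $(\alpha,\beta)\mapsto\beta$.

**Lemma 5.** *Every system $S$ on $L$ has an extension $S'$, on a set of size at most $|L|^{\kappa_2}$, for which there is an isomorphism $P(S')\to j(P(S))$ that agrees with $j$ on $P(S)$.*

*Proof.* The finite partial functions from $j(L)$ to $T$ are dense in $j(\mathbb C_L)$, so this algebra is ccc in $V$. It is countably complete in $V$ because $M^\omega\subseteq M$. Hence it is complete, and we may identify it with $\mathbb C_{j(L)}$. Likewise, $j(P_i)$ is closed under finite meets and countable joins, so it is a frame in $V$.

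If $H$ is $j(P_i)$-generic over $V$, then $V[H]$ and $M[H]$ have the same reals, by (2) and countable closure. Thus $(j(P_i),j(\dot U_i))$ is a pair in $V$. Every Laver family for this pair is countable and so lies in $M$. It is also a Laver family in $M$, since forcing for atomic formulas is absolute. Elementarity now gives, in $V$,
$$\Lambda_{j(k)}\big(j(P_k),j(\dot U_k)\big)\subseteq j(P_i)\qquad(k<i<\mu).$$

The Boolean embedding $j\restriction\mathbb C_L$ preserves countable joins and sends $e_{x,t}$ to $e_{j(x),t}$. Rename the coordinates in $j(L)$ so that $j(x)$ is called $x$ for each $x\in L$. Then $j(L)$ becomes a set $L'\supseteq L$, and $j\restriction\mathbb C_L$ becomes the inclusion $\mathbb C_L\subseteq\mathbb C_{L'}$. The sequence
$$S'=\langle(j(P_i),j(\dot U_i)):i<\mu\rangle$$
becomes a system on $L'$ with $P_i\subseteq j(P_i)$. By (J1), the union of its frames is $j(P(S))$, up to this renaming.

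Next we check that $\pi_L[j(P_i)]\subseteq P_i$. Let $q\in j(P_i)$ and $a=\pi_L(q)$. Thus $a$ is the least element of $\mathbb C_L$ with $q\le j(a)$. Let $p\in P_i$ be the join of all members of $P_i$ below $a$. By elementarity, every member of $j(P_i)$ below $j(a)$ is below $j(p)$. So $q\le j(p)$, and minimality gives $a=p\in P_i$.

Finally, if $H$ is $j(P_i)$-generic over $V$, it now follows that $G=H\cap P_i$ is $P_i$-generic. The lifted embedding $V[G]\to M[H]$ fixes all subsets of $\omega$, so $\dot U_i^G\subseteq j(\dot U_i)^H$. Hence $S'$ extends $S$. ∎

## 5. Proof of the theorem

Define a chain of systems $S^\xi$ on sets $L^\xi$, for $\xi\le\lambda$. Use Lemma 3 at $0$, Lemma 5 at successors, and Lemma 4 at limits. Since $\lambda^{\kappa_2}=\lambda$, every $L^\xi$ has size at most $\lambda$. Put
$$P^\xi=P(S^\xi),\qquad P=P^\lambda,\qquad S^\lambda=\langle(P_i,\dot U_i):i<\mu\rangle .$$

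The forcing $P$ is a frame, so it is ccc. The map $\pi_{L^\xi}$ sends $P$ into $P^\xi$, so each $P^\xi$ is a complete suborder of $P$. Also, $P$ is crowded: if $0\neq q\le e_{i,t}$ with $q\in P$ and $i<\mu$, then $\pi_{L^0}(q)$ would be a nonzero element of $P^0$ below $e_{i,t}$.

Every $q\in P$ depends on countably many coordinates, so $q=\pi_{L^\xi}(q)\in P^\xi$ for some $\xi<\lambda$. Therefore
$$P=\bigcup_{i<\mu}P_i=\bigcup_{\xi<\lambda}P^\xi . \tag{3}$$
We have $|P|\le\lambda^{\aleph_0}=\lambda$. As $|P^0|\ge\mu>\kappa_1$, the $P^\xi$ increase strictly by (J2). So $|P|=\lambda$.

Let $G$ be $P$-generic, and work in $V[G]$. By (2), $\mathfrak c\le\lambda$. By (2), (3) and the regularity of $\mu$ and $\lambda$:

* every sequence of fewer than $\mu$ reals lies in some $V[G\cap P_i]$ with $i<\mu$;
* every sequence of fewer than $\lambda$ reals lies in some $V[G\cap P^\xi]$ with $\xi<\lambda$.

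For each $\xi<\lambda$, the isomorphism of Lemma 5 carries $G\cap P^{\xi+1}$ to a $j(P^\xi)$-generic filter $H_\xi\supseteq j[G\cap P^\xi]$. So $j$ lifts to an elementary embedding
$$j_\xi:V[G\cap P^\xi]\longrightarrow M[H_\xi]\subseteq V[G].$$

**Step 1: $\mathfrak b=\mathfrak d=\mathfrak u=\mu$.** Apply Lemma 2 with $Q=P$ to each pair $(P_i,\dot U_i)$. Any family of fewer than $\mu$ functions is dominated by a single $\ell_i$. Hence $\mathfrak b=\mathfrak d=\mu$.

Since $S^\lambda$ extends $S^0$, we have $R_k\in U_i$ for $k<i$. So $\langle R_i:i<\mu\rangle$ is a $\subseteq^*$-decreasing sequence of infinite sets. Every $Y\subseteq\omega$ lies in some $V[G\cap P_i]$, and then $R_i$ is almost contained in $Y$ or in $\omega\setminus Y$. Thus the $R_i$ form a base of a nonprincipal ultrafilter. This gives $\mu=\mathfrak b\le\mathfrak u\le\mu$, and in particular $\mu\in\mathrm{Sp}_\chi$.

**Step 2: $\mathfrak a=\mathfrak c=\lambda$.** Suppose that $\vec A=\langle A_\alpha:\alpha<\theta\rangle$ enumerates, without repetitions, an infinite maximal almost disjoint family of size $\theta<\lambda$. Then $\theta\ge\mathfrak b>\kappa_1$. By (J2), choose $\gamma\in j(\theta)\setminus j[\theta]$. Choose $\xi<\lambda$ with $\vec A\in V[G\cap P^\xi]$.

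By elementarity, $j_\xi(\vec A)_\gamma$ is infinite and is almost disjoint from $j_\xi(\vec A)_{j(\alpha)}=A_\alpha$ for every $\alpha<\theta$. This contradicts maximality. Hence $\mathfrak a=\mathfrak c=\lambda$, and $\lambda\in\mathrm{Sp}_\chi$ by Pospíšil's theorem.

**Step 3: $\kappa_2\notin\mathrm{Sp}_\chi$.** Suppose that $W$ has character $\kappa_2$, with base $\vec B=\langle B_\alpha:\alpha<\kappa_2\rangle$. Choose $\xi<\lambda$ with $\vec B\in V[G\cap P^\xi]$.

For $\gamma<\kappa_2$, the sets $B_\alpha$ ($\alpha<\gamma$) do not form a base. So some member of $W$, and hence some $B_\beta$, almost contains none of them. This $B_\beta$ *splits* each of them: both $B_\alpha\cap B_\beta$ and $B_\alpha\setminus B_\beta$ are infinite. Thus, in $V[G\cap P^\xi]$, for every proper initial segment of $\vec B$ there is a set splitting all its terms.

By elementarity, the same holds for $j_\xi(\vec B)$ in $M[H_\xi]$. By (J3), a single set $Y\in M[H_\xi]\subseteq V[G]$ therefore splits $j_\xi(\vec B)_{j(\alpha)}=B_\alpha$ for all $\alpha<\kappa_2$. Then neither $Y$ nor its complement belongs to $W$, a contradiction. ∎

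**Remark.** The cardinal $\kappa_2$ is needed only for Step 3. If $j$ is instead the ultrapower by $D_1$ alone, the same proof gives Shelah's model [8] of $\mathfrak b=\mathfrak d=\mathfrak u=\mu<\mathfrak a=\lambda$ from one measurable $\kappa_1$, for all regular $\mu,\lambda$ with $\kappa_1<\mu<\lambda=\lambda^{\kappa_1}$.
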